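# Private stationary points of nonconvex risks via the gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how small the gradient of a smooth nonconvex empirical risk can be made under $(\varepsilon,\delta)$-differential privacy. For $n$ observations in dimension $d$, the known lower bound is the convex rate $\sqrt d/(n\varepsilon)$, and it has been an open question whether this rate can be attained. We identify a different rate, which for unit parameters reads $\min\{(\sqrt d/(n\varepsilon))^{2/3},\,d/(n\varepsilon)\}$. Up to logarithmic factors, it is optimal at every sample size among algorithms that see the data through the empirical risk, whatever their running time. It is optimal among all algorithms once $n\varepsilon\ge\exp(d^C)$. The second term of the rate is reached by a multiscale selection rule based on the gradient. The lower bound comes from risks whose stationary points locate a vertex in a graph of large girth. The case of unrestricted algorithms at smaller sample sizes remains open.

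## 1. Introduction

Given a data set $S=(z_1,\dots,z_n)$, consider the empirical risk and its gradient,
$$R_S(\theta):=\frac1n\sum_{i=1}^n\ell(\theta,z_i),\qquad G_S:=\nabla R_S,\qquad\theta\in\mathbb R^d .$$
Each $\ell(\cdot,z)$ is $L_0$-Lipschitz with an $L_1$-Lipschitz gradient, and
$$R_S(0)-\inf R_S\le\Delta. \tag{1.1}$$
No convexity is assumed. The task is to release, under differential privacy, a point $\widehat\theta$ at which the Euclidean norm $|G_S(\widehat\theta)|$ is small.

Take $L_0=L_1=\Delta=1$ for the moment and ignore logarithms. Arora et al. [1] obtained the rate $(\sqrt d/(n\varepsilon))^{2/3}$ with a private version of SPIDER [6]. They also proved the lower bound $\sqrt d/(n\varepsilon)$, which is the optimal rate for convex losses, and asked whether their upper bound can be improved. They gave an informal argument that methods which privatize every gradient query cannot do so.

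That argument leaves room for global methods. Lowy, Ullman and Wright [12] showed that a warm start by the exponential mechanism gives $d^{2/3}/(n\varepsilon)$ when a minimizer lies in a known ball of bounded radius. Without this assumption, the exponent $2/3$ is still the benchmark; see, for example, [17]. To our knowledge, no lower bound under $(\varepsilon,\delta)$-privacy exceeds the convex one.

The main contribution of this paper is such a lower bound, together with a matching upper bound. It shows that the bound of [1] is sharp until it meets $L_0d/(n\varepsilon)$, which is the optimal rate from then on. The convex lower bound can therefore be too small by a factor of nearly $\sqrt d$. We prove this for all algorithms when the sample is large, and at every sample size for algorithms that depend on $S$ only through the function $R_S$.

The rest of this section describes the approach and the setting. Section 2 gives the selection rule and its gradient inequality. The minimax rates are stated in Section 3, and the hard risks are described in Section 4. Section 5 discusses what remains open. The remaining proofs are in the Appendix.

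### 1.1. The gradient approach

Our upper bound uses the gradient as a selection criterion, as do Chichignoud and Loustau [5]. To extend the Goldenshluger–Lepski method [9] to nonlinear estimators, they judge an estimator by the gradient of the risk, and they compare gradient fields in the supremum norm. The gradient is linear in the data even when the minimizer is not, and the resulting rule does not involve the smallest eigenvalue of a Hessian.

A similar comparison arises in privacy. If $S$ and $S'$ differ in one entry, their stationary points may be far apart, but
$$|(G_S-G_{S'})(\theta)|\le\frac{2L_0}n,\qquad |(G_S-G_{S'})(\theta)-(G_S-G_{S'})(\theta')|\le\frac{2L_1}n|\theta-\theta'|. \tag{1.2}$$

We use (1.2) in both directions. For the upper bound, we select among regions by their gradients, at a decreasing sequence of bandwidths. For the lower bound, we first build gradient fields that are close in the sense of (1.2), and only afterwards realize them by data sets. As in Lemma 1 of [5], a small gradient forces a block of coordinates to be near a prescribed target. Chaining this implication makes every stationary point carry out a long computation.

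### 1.2. Private algorithms and minimax risks

A randomized algorithm $\widehat\theta$ is $(\varepsilon,\delta)$-private if
$$\mathbb P(\widehat\theta(S)\in E)\le e^\varepsilon\,\mathbb P(\widehat\theta(S')\in E)+\delta$$
for all events $E$ and all $S,S'$ differing in one entry.

We call it *aggregated* if the law of $\widehat\theta(S)$ depends on $S$ only through the function $R_S$. An aggregated algorithm may evaluate $R_S$ and its derivatives exactly, at any number of points, and only its output has to be private. Full-batch gradient methods and the exponential mechanism are aggregated.

Define
$$\mathfrak r:=\sup_\ell\ \inf_{\widehat\theta}\ \sup_S\ \mathbb E|G_S(\widehat\theta)|,$$
where $\ell$ ranges over the losses above, $\widehat\theta$ over $(\varepsilon,\delta)$-private algorithms, and $S$ over data sets satisfying (1.1). Let $\mathfrak r^{\rm agg}\ge\mathfrak r$ be the same quantity for aggregated algorithms.

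We write $B(x,r)$ for a closed Euclidean ball, and $B(r):=B(0,r)$. The letter $C$ denotes absolute constants that may change from line to line.

## 2. Selection rule and gradient inequality

Fix a radius $r>0$. For $j=0,\dots,j_n:=\lceil\log_2n\rceil$, put
$$h_j:=2^{-j}L_0/L_1,\qquad b_j:=6\cdot2^{-j}L_0/n,\qquad\varepsilon_j:=2^{-j/2}\varepsilon/8 .$$
Start from $\widehat G_0:=G_S$. Stage $j$ has three steps.

1. Take an $h_j$-net $\mathcal C_j$ of $B(\theta_{j-1},h_{j-1})$, contained in this ball, with at most $5^d$ points. For $j=0$, take an $h_0$-net of $B(r)$ with at most $(1+2r/h_0)^d$ points.
2. Draw $\theta_j\in\mathcal C_j$ with probability proportional to $\exp(-\varepsilon_js_j(\theta_j)/(2b_j))$, where
$$s_j(x):=\min_{\theta\in B(x,h_j)}|\widehat G_j(\theta)| .$$
3. Draw $\xi_j\in\mathbb R^d$ with density proportional to $\exp(-\varepsilon_j|\xi|/b_j)$, and set
$$g_j:=\widehat G_j(\theta_j)+\xi_j,\qquad\widehat G_{j+1}(\theta):=g_j+G_S(\theta)-G_S(\theta_j).$$

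The output is $\widehat\theta:=\theta_{j_n}$.

**Theorem 1 (Gradient inequality).** *The rule is aggregated and $(\varepsilon,0)$-private. For $\varepsilon\le1$ and every $S$,*
$$\mathbb E|G_S(\widehat\theta)|\le\min_{|\theta|\le r}|G_S(\theta)|+C\,\frac{L_0d}{n\varepsilon}\,\log\Big(2+\frac{L_1r}{L_0}\Big).$$

Steps 2 and 3 are the mechanisms of [14] and [10]. The gradient norm was used as a private score in [16], and shrinking balls appear in private convex optimization in [8]. A single net at the final resolution would cost a factor $\log n$. Comparing gradients across bandwidths removes this factor, which matters at the large sample sizes considered below.

*Proof of Theorem 1.* Condition on the earlier values of $(\theta_i,g_i)$. For $j\ge1$, stage $j$ evaluates $\widehat G_j$ only within distance $3h_j$ of $\theta_{j-1}$. By (1.2), changing one observation therefore changes $s_j$ and $\widehat G_j(\theta_j)$ by at most $b_j$. This also holds for $j=0$. Steps 2 and 3 are thus each $(\varepsilon_j,0)$-private, and $2\sum_j\varepsilon_j\le\varepsilon$.

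By induction, $\widehat G_j=G_S+\sum_{i<j}\xi_i$. The balls of stage $j+1$ cover $B(\theta_j,h_j)$, so
$$\min s_{j+1}\le s_j(\theta_j)+|\xi_j|,\qquad\min s_0\le\min_{B(r)}|G_S| .$$
The conditional mean of $s_j(\theta_j)-\min s_j$ is at most $(2b_j/\varepsilon_j)\log|\mathcal C_j|$, and $\mathbb E|\xi_j|=db_j/\varepsilon_j$. Finally,
$$|G_S(\widehat\theta)|\le s_{j_n}(\theta_{j_n})+\sum_{i<j_n}|\xi_i|+L_1h_{j_n}.$$
The result follows, since $b_j/\varepsilon_j=48\cdot2^{-j/2}L_0/(n\varepsilon)$ is summable and $L_1h_{j_n}\le L_0/n$. $\square$

## 3. Application to minimax rates

The answer depends on the normalized gap $\kappa$, through the rate $\psi$:
$$\kappa:=\frac{n\varepsilon\Delta L_1}{L_0^2},\qquad\psi:=\frac{L_0}{n\varepsilon}\min\{(d\kappa)^{1/3},\,d\}=\min\Big\{\Big(\frac{\sqrt{\Delta L_0L_1d}}{n\varepsilon}\Big)^{2/3},\ \frac{L_0d}{n\varepsilon}\Big\}.$$
We assume $\kappa\ge\sqrt d$, which says that $\psi$ is at least the convex rate. We also assume $\psi\le L_0$, since every point has gradient at most $L_0$. For unit parameters, both conditions reduce to $n\varepsilon\ge\sqrt d$.

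**Theorem 2.** *There are absolute constants $C$ and $d_0$ such that the following holds whenever $d\ge d_0$, $0<\varepsilon\le1$, $0<\delta\le\varepsilon/30$, $\kappa\ge\sqrt d$ and $\psi\le L_0$.*

*(i) $\mathfrak r\le\mathfrak r^{\rm agg}\le C\psi\log(\kappa/\delta)$.*

*(ii) $\mathfrak r^{\rm agg}\ge\psi/(\log d)^C$.*

*(iii) If $n\varepsilon\ge\exp(d^C)$, then $\mathfrak r\ge\psi/(\log d)^C$.*

Part (i) combines Theorem 1 with a full-batch form of the algorithm of [1]. Parts (ii) and (iii) are the main results. They place no limit on computation.

Since $\Delta$ is a free parameter, part (iii) covers every $\kappa\ge\sqrt d$. For $\sqrt d\le\kappa\le d^2$, it shows that the bound of [1] is optimal among all private algorithms, up to powers of $\log d$ and $\log(1/\delta)$. For $\kappa\ge d^2$, it shows that approximate privacy gains at most logarithmic factors over the purely private rule of Section 2.

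## 4. Construction of the hard risks

A vertex of a cubic graph of large girth cannot be located privately, even to within distance $10m$. Yet $O(m)$ coordinates suffice to name a nearby vertex. We force every stationary point to contain such a name.

To do so, we attach to the vertex many *hints*, which are positions in graphs that branch more slowly. Approximate knowledge of the hints determines a root that neighboring data sets agree on. Moving from this root toward the vertex is then a stable operation. Once the name is written, the coordinates holding the hints can be reused. The hints themselves are obtained recursively.

From now on $d$ is large and $m\le d$ is an integer. A positive quantity is called *moderate* if it is at most $(\log d)^C$. Let $\mathcal G$ be a finite graph, whose vertices we call states. For a map $f$ between Euclidean spaces, put
$$\|f\|:=\max\{\sup|f|,\ \mathrm{Lip}(f),\ \mathrm{Lip}(Df)\}.$$

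**Definition 1 (Regular family).** A family $(f_v)_{v\in\mathcal G}$ is $K$-regular if $\|f_v\|\le K$ for all $v$, and $\|f_v-f_{v'}\|\le K/m$ for all adjacent $v,v'$.

**Definition 2 (Program).** A program on $\mathcal G$ is a rooted tree in which nodes of equal depth have the same number of children, at most two. Each node $\nu$ has a register in $\mathbb R^N$ and carries the following objects.

- A *score* $A_{\nu,v}:\mathbb R^N\to[0,1]$, which is $K$-regular.
- A *target* $T_{\nu,v}$, which maps the registers $w$ of the children into $B(3)\subset\mathbb R^N$. It is either $K$-regular, or $K$-Lipschitz and independent of $v$.
- A *slack* $s_\nu\ge0$, which depends only on the depth.

Let $\bar A_{\nu,v}(w)$ be the mean score of the children, with $\bar A_{\nu,v}:=1$ at a leaf. We require
$$A_{\nu,v}(T_{\nu,v}(w))\ge\bar A_{\nu,v}(w)-s_\nu\qquad\text{for all }v,w. \tag{4.1}$$
Let $H$ be the number of depths, $\Lambda$ the number of leaves, and $1-\beta$ the total slack along a path from a leaf to the root. The program is *admissible* if $\beta>0$, the numbers $K$, $H$ and $1/\beta$ are moderate, and $1+2HN\le d$.

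The first lemma turns a program into a family of risks. The number of leaves affects the gap (1.1), but not the dimension.

**Lemma 1.** *For every admissible program, there are functions $F_v:\mathbb R^d\to\mathbb R$, a linear map $y:\mathbb R^d\to\mathbb R^N$ and a moderate $K'$ such that:*

*(a) $F_v$, and $m(F_v-F_{v'})$ for adjacent $v,v'$, are $K'$-Lipschitz with $K'$-Lipschitz gradients;*

*(b) $F_v(0)-\inf F_v\le K'\Lambda$;*

*(c) if $|\nabla F_v(\theta)|\le1/K'$, then $A_{{\rm root},v}(y(\theta))>0$.*

Encoding a computation in a smooth function has precedents in the chain constructions of [4] and the circuit embeddings of [7]. Here we make the function periodic in a clock variable, which leaves room to exclude all stationary points except those of a successful computation.

**Lemma 2.** *There is an absolute constant $C_1$ with the following property. Let $m$ be a power of $3$ with $(\log d)^2\le m\le d/(\log d)^{C_1}$. Then there exist a cubic graph $\mathcal G$ with at most $\exp(d^C)$ states, a covering map $p$ from $\mathcal G$ onto a cubic graph $\mathcal H$ of girth greater than $30m$, and an admissible program on $\mathcal G$ with*
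$$\Lambda\le(\log d)^C\max\{1,m^2/d\}.$$
*Its root score has the form $\beta A_{p(v)}$, where for every $y$ the set $\{q\in\mathcal H:A_q(y)>0\}$ has diameter at most $10m$.*

The last lemma says that such a program solves a task which privacy forbids.

**Lemma 3.** *Let $p:\mathcal G\to\mathcal H$ be as in Lemma 2. Let $(Q_v)$ be probability measures on the vertices of $\mathcal H$ such that $Q_v(E)\le e\,Q_{v'}(E)+1/10$ for all $E$ and all $v,v'$ at distance $3$. Then, for some $v$,*
$$Q_v\{q:\operatorname{dist}(q,p(v))\le10m\}\le1/2 .$$

## 5. Discussion

Theorem 2 answers the question of [1] for aggregated algorithms, and for all algorithms in the large-sample regime. It does not determine $\mathfrak r$ when $n$ is polynomial in $d$. In particular, it does not exclude a bound of the form $L_0\sqrt d\,(\log n)^C/(n\varepsilon)$ for unrestricted algorithms. By part (ii), an algorithm with such a bound would have to exploit the individual losses, since complete knowledge of their average does not suffice.

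The large sample in part (iii) is used only in the last step of the proof, where each pair of nearby states receives its own observations. Realizing the same gradient fields with polynomially many observations would close the remaining case.

Our hard risks have minimizers at distance up to $\Lambda(\log d)^CL_0/L_1$ from the origin, so there is no conflict with the bounded-radius result of [12]. Finally, the rule of Section 2 takes exponential time. We do not know whether its rate can be reached efficiently.

## Appendix

### A.1. Smoothing tools

Sums and products of regular families are regular. So is the composition of a regular family with a fixed function whose first three derivatives are bounded. The constants are polynomial in the original ones and do not depend on the dimension.

For a bounded $K$-Lipschitz function $f$ and $r>0$, the Lasry–Lions regularization [11] is
$$\tilde f(x):=\sup_y\inf_z\Big\{f(z)+\frac{3K}{2r}|z-y|^2-\frac{3K}r|y-x|^2\Big\}.$$
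In any dimension, it is $K$-Lipschitz and its gradient is $(CK/r)$-Lipschitz. The operation fixes constants and commutes with translations and with the addition of constants. The extrema are attained with $|z-y|\le2r/3$ and $|y-x|\le r/3$. Hence, for two such functions,
$$f\le g\ \text{ on }B(x,r)\quad\Longrightarrow\quad\tilde f(x)\le\tilde g(x). \tag{A.1}$$
In particular, for any set and any $0<a<b\le1$, there is a *cutoff* $\chi$ with values in $[0,1]$ that equals $1$ within distance $a$ of the set, vanishes beyond distance $b$, and satisfies $\|\chi\|\le C/(b-a)^2$.

This operation is nonlinear, so we apply it only to functions that do not depend on $v$. For the others we use the next lemma.

**Lemma 4.** *Let $X$ be a compact set in dimension at most $d^2$, and let $K\ge1$. Let $g_v$ be Borel maps from the $1/4$-neighborhood of $X$ into $B(2)$, with $\sup|g_v-g_{v'}|\le K/m$ for adjacent states. Suppose that $|g_v(s)-g_v(s')|\le d^{-10}$ whenever $\operatorname{dist}(s,X)\le1/16$ and $|s-s'|\le1/8$.*

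*Then there is a $CK$-regular family $\chi\bar g_v$ with values in $B(2)$, where $\chi$ is a cutoff of $X$ with radii $1/64$ and $1/16$, and $|\bar g_v-g_v|\le d^{-10}$ within distance $1/16$ of $X$.*

*Proof.* Let $\bar g_v$ be the convolution of $g_v$ with a smooth product probability density supported in the cube inscribed in $B(1/8)$. The directional derivatives of this density of order at most two have $L^1$ norm at most $Cd^4$. Subtracting the constant $g_v(s)$ shows that the first two derivatives of $\bar g_v$ are at most $Cd^{-6}\le1/m$ within distance $1/16$ of $X$. Averaging preserves the bound on $\sup|g_v-g_{v'}|$. Multiplication by $\chi$ completes the proof. $\square$

### A.2. Proof of Lemma 1

Put $c:=\beta/(2H+1)$ and $\eta:=c/(C_2K)$, where $C_2$ is a large absolute constant. We may assume $K\ge1$, and we drop $v$ from the notation.

**Forcing terms.** For each node we build a regular family $V_\nu(w,y)\in[0,9]$ with moderate constant. Write $T=T_\nu(w)$. For $|y|\le4$, the family will satisfy
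$$V_\nu\le2\eta\ \text{ if }|y-T|\le\eta,\qquad\Big\langle\nabla_yV_\nu,\frac{y-T}{|y-T|}\Big\rangle\ge\frac12\ \text{ if }|y-T|>\eta. \tag{A.2}$$

If the target is regular, take $(|y-T|^2+\eta^2)^{1/2}$, smoothly truncated above the value $8$.

Otherwise, regularize $\min\{|y-T_\nu(w)|,9\}$ with $r=\eta/(20(K+1))$. On a ball of radius $2r$, the vector $y-T_\nu(w)$ changes by at most $\eta/10$. So, if $|y-T|>\eta$, the function increases at rate at least $1/2$ in the fixed direction $y-T$ throughout this ball. Applying (A.1) to the function and its small translates gives the second part of (A.2). Comparing it with constants gives the first.

**The function.** The variables are a clock $\tau\in\mathbb R$ and a vector $x$ consisting of two slots in $\mathbb R^N$ for each depth. A node uses the second slot of its depth if it is a second child, and the first slot otherwise. Unused coordinates of $\mathbb R^d$ are ignored.

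Let $\omega_\nu$ be the number of leaves below $\nu$, which depends only on the depth. The register $y_\nu$ is the content of the slot of $\nu$ divided by $\omega_\nu$. All scores and forcing terms are evaluated at these registers.

List the nodes in postorder, and give them consecutive time intervals of lengths $\omega_\nu$, starting at $0$. These intervals fill $[0,H\Lambda]$. Add a final interval of length $\Lambda$. Let $t_\nu(\tau)$ and $t_*(\tau)$ be the increasing affine maps that send the respective intervals onto $[0,1]$.

Fix a smooth nondecreasing $\sigma$ with $\sigma=0$ on $(-\infty,1/3]$ and $\sigma=1$ on $[2/3,\infty)$. Let $\lambda:=4K\phi^2$, where $\phi$ is smooth, vanishes outside $(0,1)$, equals $1$ on $[1/3,2/3]$, and is monotone on either side. Then $|\lambda'|\le C\sqrt{K\lambda}$. Put $E_\nu:=A_\nu-\bar A_\nu+s_\nu+c$. For $0\le\tau\le(H+1)\Lambda$, define
$$F(\tau,x):=-c\tau+P(x)+\sum_\nu\omega_\nu\big[\lambda(t_\nu)V_\nu-\sigma(t_\nu)E_\nu\big]+\Lambda\,\sigma(t_*)A_{\rm root},$$
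where the confining term $P$ is specified below.

The scores telescope:
$$\sum_\nu\omega_\nu E_\nu=\Lambda A_{\rm root}-\Lambda(\beta-Hc).$$
Since $\beta-Hc=(H+1)c$, we have $F=P(x)-c(\tau-(H+1)\Lambda)$ near the right endpoint. At the left endpoint, $F$ agrees with $P(x)-c\tau$ to every order in $\tau$. Thus $F$ extends periodically in $\tau$.

At any time, the scores that have not cancelled belong to the current node and to finished nodes whose parent is unfinished. There are $O(H)$ of them. None of these finished nodes uses the slot of the current node. Each remaining term has the form $\omega f(\cdot/\omega)$ with $\omega\ge1$, and this scaling does not increase first or second derivatives. Hence $|\nabla(F-P)|\le K_1$ for a moderate $K_1\ge1$.

Let $\mathcal K$ be the product of the balls of radius $3\omega_\nu$ in the slots. Let $P$ be the Huber function of $\operatorname{dist}(x,\mathcal K)$ that vanishes on $\mathcal K$ and satisfies
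$$|\nabla P|=2K_1\min\{\operatorname{dist}(x,\mathcal K),1\}.$$
Property (a) follows. Property (b) holds because $P\ge0=P(0)$ and $|F-P|\le CKH\Lambda$.

**Stationary points.** Suppose $|\nabla F|\le\gamma:=c^2/(C_2K)$. Then $\operatorname{dist}(x,\mathcal K)\le1$, so every register lies in $B(4)$. We claim that $\tau$ is not in the interval of any node $\nu$. In such an interval,
$$\partial_\tau F=-c+\lambda'(t_\nu)V_\nu-\sigma'(t_\nu)E_\nu .$$

If $|y_\nu-T_\nu|\le\eta$, then (4.1) gives $E_\nu\ge c-K\eta\ge0$. Therefore $\partial_\tau F\le-c+CK\eta\le-c/2$, a contradiction.

Otherwise, differentiate in the slot of $\nu$ in the direction of $y_\nu-T_\nu$. The contribution of $P$ is nonnegative, because $T_\nu\in B(3)$. By (A.2),
$$\gamma\ge\lambda(t_\nu)/2-K\sigma(t_\nu).$$
Each of the three possible cases is contradictory.

- If $t_\nu\in[1/3,2/3]$, the right side is at least $K$.
- If $t_\nu\le1/3$, then $\lambda\le2\gamma$, so $\partial_\tau F\le-c+C\sqrt{K\gamma}\le-c/2$.
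- If $t_\nu\ge2/3$, then $\lambda'\le0$ and $\sigma'=0$, so $\partial_\tau F\le-c$.

Thus $\tau$ lies in the final interval, where $\partial_\tau F=-c+\sigma'(t_*)A_{\rm root}$. This forces $A_{\rm root}>0$, which proves (c) with $y=y_{\rm root}$. $\square$

### A.3. Evaluating a map with a large Lipschitz constant

The proof of Lemma 2 needs a target whose Lipschitz constant is polynomial in $d$. We make it regular by first writing its input in Gaussian kernel features at successively halved bandwidths. These are the random features of [15]. Throughout, $K_0=C\log d$.

**Lemma 5.** *Let $Z\subset B(2)\subset\mathbb R^N$ be compact and convex, with projection $\Pi$, and let $N\le d$. Let $A_v$ be a $K_0$-regular score with $A_v\circ\Pi\ge A_v$. Let $Y_v:Z\to B(2)$ be $d^{15}$-Lipschitz, with $\sup|Y_v-Y_{v'}|\le CK_0/m$ for adjacent states.*

*Above a node with score $A_v$, one can place a chain of $O(\log d)$ nodes with zero slack, moderate constants and registers of dimension at most $N(\log d)^C$. Its last score $\tilde A_v$ has the following property. There is a regular family $T_v$ with moderate constant and values in $B(2)$ such that, whenever $\tilde A_v(w)>7/8$,*
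$$|T_v(w)-Y_v(z)|\le d^{-10}\quad\text{for some }z\in Z\text{ with }A_v(z)\ge13/16 .$$

*Proof.* Let $i_*:=\lceil25\log_2d\rceil$ and $\eta:=1/(C_3K_0i_*)$, with $C_3$ large.

*Features.* For $0\le i\le i_*$, put
$$\Phi_i(z):=(N')^{-1/2}\big(\exp(\sqrt{-1}\,2^i\langle\zeta_a,z\rangle)\big)_{a\le N'}\in\mathbb R^{2N'},$$
where the $\zeta_a$ are independent standard Gaussian vectors and $N'=\lceil CN\eta^{-8}\log d\rceil$. There is a realization such that, for all $i$ and all $z,z'\in Z$, with $t:=2^i|z-z'|$,
$$\Big||\Phi_i(z)-\Phi_i(z')|^2-(2-2e^{-t^2/2})\Big|\le\eta^4,\qquad\Big|\Phi_i\Big(\frac{z+z'}2\Big)-\frac{\Phi_i(z)+\Phi_i(z')}2\Big|^2\le t^4+\eta^4. \tag{A.3}$$
Indeed, both squared norms are empirical means of bounded functions of $z-z'$. Their expectations are $2-2e^{-t^2/2}$ and at most $3t^4/64$. With high probability they are $d^C$-Lipschitz in $z-z'$, so Hoeffding's inequality on a $d^{-C}$-net of $B(4)$ gives (A.3).

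Writing $\varrho:=|\Phi_i(z)-\Phi_i(z')|$, we deduce
$$\varrho\le t+\eta^2,\qquad\text{and}\qquad t\le2(\varrho+\eta^2)\ \text{ if }\varrho\le1. \tag{A.4}$$

*Halving the bandwidth.* Let $\pi_i(s)\in Z$ be a Borel choice of minimizer of $|s-\Phi_i(z)|$. Let $\mathcal U_i$ be the closed $\eta$-neighborhood of $\Phi_i(Z)$.

Take $s,s'\in\mathcal U_i$ with $|s-s'|\le\eta$, and put $a=\Phi_i(\pi_is)$ and $a'=\Phi_i(\pi_is')$. Then $|a-a'|\le3\eta$. By (A.3) and (A.4), the midpoint of $a$ and $a'$ is within $C\eta^2$ of $\Phi_i(Z)$. Since $a$ is a nearest point to $s$,
$$\langle s-a,a-a'\rangle+\tfrac14|a-a'|^2=\big|s-\tfrac{a+a'}2\big|^2-|s-a|^2\ge-C\eta^3 .$$
Adding the symmetric inequality gives $|a-a'|\le2|s-s'|+C\eta^{3/2}$. If instead $|s-s'|>\eta$, then $|a-a'|\le3|s-s'|$. In both cases, (A.4) and $|\Phi_{i+1}|=1$ yield
$$|\Phi_{i+1}(\pi_is)-\Phi_{i+1}(\pi_is')|\le C(|s-s'|+\eta^{3/2}).$$

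So $\Phi_{i+1}\circ\pi_i$ is $C$-Lipschitz on a maximal $\eta^{3/2}$-separated subset of $\mathcal U_i$. By Kirszbraun's theorem, a Lipschitz map from a subset of one Euclidean space to another extends with the same constant. Extend, and project onto the unit ball. This gives a $C$-Lipschitz map $\Psi_{i+1}$ with
$$|\Psi_{i+1}-\Phi_{i+1}\circ\pi_i|\le C\eta^{3/2}\le\eta/4\quad\text{on }\mathcal U_i .$$
The same net argument, using (A.4), gives a $C$-Lipschitz map $\Psi_0$ into $B(1)$ that is within $\eta/4$ of $\Phi_0$ on $Z$.

*The chain.* Put
$$M_i:=\{(z,\Phi_i(z')):z,z'\in Z,\ |z-z'|\le10\eta i\},$$
and let $\chi_i$ be a cutoff of $M_i$ with radii $\eta/4$ and $\eta$. Node $i$ has register $(z,s)$ and score $A_v(z)\chi_i(z,s)$. Node $0$ has target $(\Pi z,\Psi_0(\Pi z))$, and node $i+1$ has target $(\Pi z,\Psi_{i+1}(s))$.

Suppose $\chi_i(z,s)>0$. Then $(z,s)$ is within $\eta$ of some $(z_0,\Phi_i(z'))\in M_i$. By (A.4), $|z'-\pi_is|\le5\eta$. Also $|\Pi z-z_0|\le\eta$, so
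$$|\Pi z-\pi_is|\le10\eta(i+1). \tag{A.5}$$
The next target is therefore within $\eta/4$ of $M_{i+1}$. Likewise, the first target is within $\eta/4$ of $M_0$. Together with $A_v\circ\Pi\ge A_v$, this proves (4.1) with zero slack.

*The final map.* Apply Lemma 4 with $X=\Phi_{i_*}(Z)$ and $g_v=Y_v\circ\pi_{i_*}$. For $s,s'$ as in that lemma, the nearest points of $X$ differ by at most $3/8$. By (A.4), $|\pi_{i_*}s-\pi_{i_*}s'|\le2^{-i_*}\le d^{-25}$, so the oscillation hypothesis holds. Put $T_v(z,s):=(\chi\bar g_v)(s)$.

If the last score exceeds $7/8$, then $\chi(s)=1$. Moreover, (A.5) gives
$$A_v(\pi_{i_*}s)\ge7/8-10K_0\eta(i_*+1)\ge13/16 .$$
The conclusion holds at the point $\pi_{i_*}s$. $\square$

### A.4. Proof of Lemma 2

**Step 1: graphs and scales.** We use Margulis' argument [13]. The matrices
$$\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}-1&2\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\2&-1\end{pmatrix}$$
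represent the reflections in the sides of an ideal triangle, and they generate $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$. A word of length at most $g$ has entries bounded by $3^g$. Reduction modulo $3^{g+1}$ therefore gives a cubic Cayley graph $\mathrm{Cay}(g)$ with girth greater than $g$ and at most $e^{Cg}$ vertices. For $g'\ge g$, the graph $\mathrm{Cay}(g')$ covers $\mathrm{Cay}(g)$.

Let $N_0$ be the smallest power of $3$ with $N_0\ge3d/(\log d)^{C_1}$, so that $m\le N_0/3$. Let $k_0$ be the smallest power of $3$ with $k_0\ge\log d$. Let $k_{j+1}$ be the largest power of $3$ not exceeding $\min\{m,\sqrt{N_0k_j}\}$. Until $m$ is reached, each step halves $\log_3(N_0/k_j)$, rounding up. Hence
$$k_0<k_1<\dots<k_{j_*}=m,\qquad j_*\le2+\log_2\log d,\qquad k_{j+1}^2/k_j\le N_0 .$$

Let $\mathcal H_j$ be $\mathrm{Cay}(C_0k_j)$ with edges of length $e_j:=m/k_j$, where $C_0$ is a large absolute integer. Distances are measured along edges. The states of $\mathcal H_j$, and of any cover of it, are the points at integer distance from the branch points. Two states are adjacent if their distance is $1$.

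**Step 2: locators.** A *locator* on $\mathcal H_j$ is a $K_0$-regular family $A^j_q:\mathbb R^{n_j}\to[0,1]$, indexed by the states $q$, with three properties: $n_j\le Ck_j$, each $A^j_q$ is supported in $B(2)$, and each set $\{q:A^j_q(w)>0\}$ has diameter at most $10m$.

Mark the branch points of $\mathcal H_0$. For $j\ge1$, mark points of $\mathcal H_j$ at spacing $d^{-11}$. In both cases there are at most $e^{Ck_j}$ marks. Assign to them unit vectors in dimension $Ck_j$ with pairwise inner products at most $10^{-3}$ in absolute value. Let $\Gamma$ be the linear interpolation along edges.

Call two points *close* if their distance is at most twice the spacing. Then $0.49\le|\Gamma|^2\le1$, and points that are not close satisfy
$$|\langle\Gamma(q),\Gamma(q')\rangle|\le10^{-3},\qquad|\Gamma(q)-\Gamma(q')|>0.9. \tag{A.6}$$

For $j=0$, let $A^0_q(w)$ be a fixed smooth radial bump of $w-\Gamma(q)$, equal to $1$ at the origin and supported in $B(1/4)$. The map $\Gamma$ is $(2k_0/m)$-Lipschitz, so (A.6) shows that this is a locator.

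For $j\ge1$, let $\pi(w)$ be a Borel choice of minimizer of $|w-\Gamma(\cdot)|$. Apply Lemma 4 with $X=\Gamma(\mathcal H_j)$ to
$$g_q(w):=\min\{1,\ (4-\operatorname{dist}(q,\pi w)/m)_+\}.$$
Its oscillation hypothesis follows from (A.6). Compose the result with a smooth function into $[0,1]$ that vanishes below $1/2$ and equals $1$ above $0.9$. We obtain a $C$-regular family $a_q$ with two properties.

- If $w$ is within $1/64$ of some $\Gamma(q')$ with $\operatorname{dist}(q,q')\le2m$, then $a_q(w)=1$.
- If $a_q(w)>0$, then $w$ is within $1/16$ of some $\Gamma(q')$ with $\operatorname{dist}(q,q')\le4m$.

Let $\chi_{\mathcal N}$ be a cutoff, with radii $1/64$ and $1/16$, of
$$\mathcal N:=\{(\alpha_1\Gamma(q_1),\alpha_2\Gamma(q_2)):\alpha_1,\alpha_2\in[0,1],\ \operatorname{dist}(q_1,q_2)\le m\}.$$
Define
$$A^j_q(w_1,w_2):=\chi_{\mathcal N}(w_1,w_2)\big[1-(1-a_q(w_1))(1-a_q(w_2))\big].$$
To check the diameter, fix $w$ and a point of $\mathcal N$ within $1/16$ of it. If $A^j_q(w)>0$, then $|\Gamma(q')-\alpha_i\Gamma(q_i)|\le1/8$ for some $i$ and some $q'$ within $4m$ of $q$. By (A.6), $q'$ is close to $q_i$. The diameter is thus at most $9m+2\le10m$.

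**Step 3: hints.** We construct finite covers $p_j:\mathcal G_j\to\mathcal H_j$, starting from $\mathcal G_0=\mathcal H_0$. Given $\mathcal G_j$, write
$$k:=k_j,\qquad\rho:=k_{j+1}/k_j,\qquad t_0:=C_4\rho^2k .$$
Let $J=J_j$ be the smallest power of $2$ with $J\ge C_5\rho^2$. The integers $C_0\ll C_4\ll C_5$ are absolute.

Cut each edge of $\mathcal H_j$ into $\rho$ pieces of length $e_{j+1}$. Color a piece by the generator of its edge and the parity of its rank along that edge. Since $\rho$ is odd, this does not depend on the orientation. It is a proper coloring with six colors, invariant under the group. Pull it back to $\mathcal G_j$. Each color acts as an involution on the endpoints of the pieces: cross the piece of that color if there is one, and stay otherwise.

Give each edge of $\mathrm{Cay}(3t_0)$ a list of $J$ independent uniform colors. The branch points of $\mathcal G_{j+1}$ are the tuples $(h,x_1,\dots,x_J)$, where $h\in\mathrm{Cay}(3t_0)$ and each $x_i$ is an endpoint of a piece in $\mathcal G_j$. When $h$ crosses an edge, the $i$th color of that edge acts on $x_i$. These edges have length $e_{j+1}$, and along them each $x_i$ moves at unit speed or stays fixed.

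Thus $\mathcal G_{j+1}$ covers $\mathrm{Cay}(3t_0)$, and hence $\mathcal H_{j+1}$. Each hint $x_i:\mathcal G_{j+1}\to\mathcal G_j$ sends adjacent states to adjacent or equal states. For $z=(z_1,\dots,z_J)$, put
$$\mathsf A_v(z):=\frac1J\sum_{i=1}^JA^j_{p_j(x_i(v))}(\sqrt J\,z_i). \tag{A.7}$$
The blocks are orthogonal, so this family is $K_0$-regular.

Let $\mathbb T$ be the universal cover of a component of $\mathcal G_{j+1}$, and lift $\mathsf A$ to its states. Put $D:=t_0e_{j+1}$. We claim that the colors can be chosen so that, for every component, every $z$ and all states $u,u'\in\mathbb T$,
$$\mathsf A_u(z)>\tfrac58\ \text{ and }\ \mathsf A_{u'}(z)>\tfrac58\quad\Longrightarrow\quad\operatorname{dist}(u,u')\notin[D,2D]. \tag{A.8}$$

To prove this, consider the walk on $\mathcal H_j$ driven by independent uniform colors. It crosses each incident piece with probability $1/6$. Let $o$ be a branch point within one edge of its start, and put
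$$f(x):=1-x/4-x^2/32,\qquad b:=f(1)=23/32,\qquad a_0:=\lfloor C_0k/3\rfloor .$$
The ball of radius $a_0$ edges around $o$ is a tree. At distance $a\rho+i$ pieces from $o$, with $a<a_0$ and $0\le i\le\rho$, define $U:=b^af(i/\rho)$. Outside this ball, define $U:=b^{a_0}$. The expected change of $U$ in one step is:

- $-b^a/(96\rho^2)$ inside an edge;
- at most $-1/(8\rho)$ at $o$;
- at most $\frac{b^a}{6\rho}\big(\frac5{16}-\frac b2\big)=-\frac{b^a}{128\rho}$ at a branch point $a+1<a_0$ edges from $o$.

From any other point, the next value of $U$ is at most $b^{a_0-1}$. Iterating gives
$$\mathbb EU_t\le e^{-t/(200\rho^2)}+200\rho^2b^{a_0-1}.$$
If the walk ends within $11m$, that is $11k$ edges, of its start, then $U_t\ge b^{11k+1}$.

The group has at most $3\rho$ orbits of starting points, and $\rho\le d\le e^k$. Markov's inequality now gives the following for $C_0$ and $C_4$ large and any $t\ge t_0-1$: with probability at least $1-e^{-k}$, a word of $t$ random colors moves *every* starting point by more than $11m$.

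A nonbacktracking path in $\mathrm{Cay}(3t_0)$ of length $t\in[t_0-1,2t_0+1]$ has distinct edges. So the probability that at least $J/4$ of its $J$ words fail is at most $2^Je^{-kJ/4}\le e^{-kJ/8}$. There are at most $e^{Ct_0}$ such paths. For $C_5$ large, we can therefore fix colors for which fewer than $J/4$ words fail on every path.

Suppose now that $u,u'$ violate (A.8). More than $J/4$ terms of (A.7) are positive at both states. For these indices, the two positions of the hint in $\mathcal H_j$ are within $10m$. Moving $u$ and $u'$ to their nearest branch points increases this distance by at most $e_{j+1}\le m$. This produces a path with more than $J/4$ failing words, a contradiction. So (A.8) holds.

**Step 4: a common root.** For a state $u\in\mathbb T$ and any $z$, define on the metric tree
$$f_{u,z}(x):=\max_{u':\,\operatorname{dist}(u,u')\le2D}\big\{\operatorname{dist}(x,u')+32D\,\mathsf A_{u'}(z)\big\},$$
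where the maximum is over states. Along every geodesic, this function is convex with slopes $\pm1$. It therefore has a unique minimizer $r=r_u(z)$, and
$$f_{u,z}(x)=f_{u,z}(r)+\operatorname{dist}(x,r).$$
Using this identity at $z$ and at $z'$ shows that $r_u$ is $32DK_0$-Lipschitz in $z$.

Suppose $\mathsf A_u(z)\ge11/16$. A term with $\mathsf A_{u'}(z)\le5/8$ is then dominated by the term $u'=u$. By (A.8), all other terms have $\operatorname{dist}(u,u')<D$. If a neighbor of $u$ also has score at least $11/16$, these other terms are the same for both states. Hence
$$r_u(z)=r_{u'}(z)\quad\text{whenever }u,u'\text{ are adjacent and }\mathsf A_u(z),\mathsf A_{u'}(z)\ge11/16. \tag{A.9}$$

Put $t:=\operatorname{dist}(r,u)$. For $l\in\mathbb Z$, take the point of the geodesic $[r,u]$ at distance $\min\{(lm)_+,t\}$ from $r$, and let $q_l$ be its image in $\mathcal H_{j+1}$. Let $\phi_1$ be the trapezoid equal to $1$ on $[1,2]$ and to $0$ outside $(1/2,5/2)$. Let $\phi_2$ increase linearly from $0$ at $3/4$ to $1$ at $13/16$, and be constant on either side. With $u$ a lift of $v$, and $\Gamma$ the embedding of $\mathcal H_{j+1}$, define
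$$Y_v(z):=\phi_2(\mathsf A_v(z))\Big(\sum_{l\text{ even}}\phi_1\big(\tfrac tm-l\big)\Gamma(q_l),\ \sum_{l\text{ odd}}\phi_1\big(\tfrac tm-l\big)\Gamma(q_l)\Big).$$
This does not depend on the lift. Each sum has at most one nonzero term, so $|Y_v|\le\sqrt2$. We record three properties.

First, $t$ and each $q_l$ are $1$-Lipschitz in $r$. Since $D\le Cd^2$ and $\Gamma$ is $2d^{11}$-Lipschitz, $Y_v$ is $d^{15}$-Lipschitz.

Second, $|Y_v-Y_{v'}|\le CK_0/m$ for adjacent states. Indeed, either both values vanish, or both scores are at least $3/4-K_0/m\ge11/16$. In the latter case, (A.9) gives a common root. The two geodesics from this root differ by one unit at their ends, so every $q_l$ with nonzero weight is the same for both states. Only the weights change, each by at most $CK_0/m$.

Third, suppose $\mathsf A_v(z)\ge13/16$. Then $Y_v(z)\in\mathcal N$, and one of its two blocks equals $\Gamma(q)$ with $\operatorname{dist}(q,p_{j+1}(v))\le2m$. Hence
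$$A^{j+1}_{p_{j+1}(v)}=1\quad\text{on }B(Y_v(z),d^{-10}). \tag{A.10}$$

**Step 5: the program.** We build, by induction, a program on $\mathcal G_{j+1}$ with root score $8^{-j-1}A^{j+1}_{p_{j+1}(v)}$.

We first produce a node with score $8^{-j}\mathsf A_v$. For $j=0$, this is a single leaf with target $J^{-1/2}(\Gamma(x_i(v)))_{i\le J}$. This target is regular, and its score is $1$.

For $j\ge1$, take $J$ copies of the previous program, evaluate the $i$th at the state $x_i(v)$, and join them by a complete binary tree. A node holding $J'$ blocks has as its score $8^{-j}$ times the average (A.7) over these blocks, with $J'$ in place of $J$. Its target is $\Pi((w,w')/\sqrt2)$, where $\Pi$ projects each block onto $B(2/\sqrt{J'})$. Locators are supported in $B(2)$, so this projection does not decrease the score. Thus (4.1) holds with zero slack.

Next, apply Lemma 5 to $\mathsf A_v$ and $Y_v$, with $Z=B(2/\sqrt J)^J$, and multiply the scores of the chain by $8^{-j}$. Add a root with target $T_v$, score $8^{-j-1}A^{j+1}_{p_{j+1}(v)}$ and slack $\frac78\,8^{-j}$. If $\tilde A_v\le7/8$, the right side of (4.1) is nonpositive. Otherwise, (4.1) follows from Lemma 5 and (A.10). This completes the induction.

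Take $\mathcal G=\mathcal G_{j_*}$ and $\mathcal H=\mathcal H_{j_*}$. These graphs are cubic because $e_{j_*}=1$, and the girth of $\mathcal H$ exceeds $C_0m\ge30m$. The total slack is $1-8^{-j_*}$, so $1/\beta=8^{j_*}$ is moderate. We also have $H\le Cj_*\log d$. The constant $K$ is moderate, since each level starts afresh from $K_0$-regular locators.

Because $J_jn_j\le CN_0$, all registers can be padded with zeros to a common dimension $N\le N_0(\log d)^C$, where $C$ does not depend on $C_1$. Hence $1+2HN\le d$ for $C_1$ large.

Finally, $k_1\ge\min\{m,\sqrt{N_0}/3\}$, so
$$\Lambda=\prod_{j=1}^{j_*-1}J_j\le C^{j_*}(m/k_1)^2\le(\log d)^C\max\{1,m^2/d\}.$$
The recursion $\log|\mathcal G_{j+1}|\le Cd+J_j\log|\mathcal G_j|$ gives $|\mathcal G|\le\exp(d^C)$. $\square$

### A.5. Proof of Lemma 3

For an ordered pair $(v,v')$ at distance $3$, put
$$E_{vv'}:=\{q:\operatorname{dist}(q,p(v))\le10m,\ \operatorname{dist}(q,p(v'))=\operatorname{dist}(q,p(v))+3\}.$$
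Balls of radius $10m+3$ in $\mathcal H$ are trees. So, if $q$ is within $10m$ of $p(v)$, it belongs to $E_{vv'}$ for at least $8$ choices of $v'$. For fixed $q$ and $v'$, it belongs to $E_{vv'}$ for at most one $v$. Summing the hypothesis over the $12|\mathcal G|$ pairs gives
$$8\sum_vQ_v\{q:\operatorname{dist}(q,p(v))\le10m\}\le(e+1.2)|\mathcal G|<4|\mathcal G| .\qquad\square$$

### A.6. Proof of Theorem 2

Rescaling the parameter and the loss, we may assume $L_0=L_1=1$. Then $\kappa=n\varepsilon\Delta$.

**Proof of (i).** Put $\alpha=d/(n\varepsilon)$. A minimizer of $R_S(\theta)+\alpha|\theta|$ has norm at most $\Delta/\alpha=\kappa/d$ and satisfies $|G_S|\le\alpha$. Theorem 1 with $r=\kappa/d$ gives the bound $C\alpha\log(2+\kappa/d)$.

For the other term of $\psi$, we run the method of [1] with full batches. Let
$$a:=C\sqrt{\log(1/\delta)}\,(d\kappa)^{1/3}/(n\varepsilon).$$
If $a>1$, output $0$. Otherwise put $q=\lceil1/a\rceil$, $T=\lceil\Delta/a^2\rceil$ and $\theta_0=0$. For $t<T$, set
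$$g_t:=\begin{cases}G_S(\theta_t)+\mathcal N(0,a^2I/d),&q\mid t,\\ g_{t-1}+G_S(\theta_t)-G_S(\theta_{t-1})+\mathcal N(0,a^2I/(qd)),&\text{otherwise},\end{cases}$$
and $\theta_{t+1}:=\theta_t-ag_t/|g_t|$. Then $\mathbb E|g_t-G_S(\theta_t)|^2\le2a^2$, and smoothness gives
$$R_S(\theta_{t+1})\le R_S(\theta_t)-a|G_S(\theta_t)|+2a|g_t-G_S(\theta_t)|+a^2/2 .$$
A uniformly chosen iterate therefore has expected gradient at most $5a$.

We use three facts from [3]. A Gaussian release with sensitivity $b$ and variance $\sigma^2$ has concentrated privacy parameter $b^2/(2\sigma^2)$. These parameters add under composition. A total parameter $\varrho$ implies $(\varrho+2\sqrt{\varrho\log(1/\delta)},\delta)$-privacy.

By (1.2), the total here is at most $8d(\Delta/a+1)/(na)^2$. Since $(d\kappa)^{1/3}\ge\sqrt d$, this is at most $\varepsilon^2/(16\log(1/\delta))$ when the constant in $a$ is large. Both algorithms are aggregated, and (i) follows.

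**Common part of (ii) and (iii).** Let $m$ be the largest power of $3$ not exceeding $\min\{d,(d\kappa)^{1/3}\}/(\log d)^{C_6}$, with $C_6$ large. Since $\kappa\ge\sqrt d$, Lemma 2 applies and gives $m\Lambda\le\kappa$. Let $F_v$ and $K'$ be given by Lemma 1, and put $s:=\lfloor1/\varepsilon\rfloor$.

The observations are themselves functions, with $\ell(\theta,z):=z(\theta)$. They are taken from the following finite list: the zero function, the functions $\pm u_v$, and the functions $g_{vv'}$ for $v,v'$ at distance $3$, where
$$u_v:=F_v/(3K'),\qquad g_{vv'}:=m(u_{v'}-u_v).$$
By Lemma 1(a), each is $1$-Lipschitz with a $1$-Lipschitz gradient.

A *$v$-block* consists of $sm$ copies of $u_v$. A *negative $v$-block* consists of $sm$ copies of $-u_v$. A *$(v,v')$-block* consists of $s$ copies of $g_{vv'}$.

To each state $v$ we shall attach a possibly random data set with empirical risk $R_v:=smu_v/n$. This risk satisfies (1.1), because its gap is at most $sm\Lambda/(3n)\le\Delta$.

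Given the output $\widehat\theta$, let $\widehat q$ be the first vertex of $\mathcal H$, in a fixed order, with $A_{\widehat q}(y(\widehat\theta))>0$. If there is none, let $\widehat q$ be a fixed vertex. Let $Q_v$ be the law of $\widehat q$. By Lemma 1(c) and Lemma 2,
$$|\nabla F_v(\widehat\theta)|\le1/K'\quad\Longrightarrow\quad\operatorname{dist}(\widehat q,p(v))\le10m .$$
If the hypothesis of Lemma 3 holds, then for some $v$,
$$\mathbb E|\nabla R_v(\widehat\theta)|\ge\frac12\cdot\frac{sm}{3K'^2n}\ge\frac\psi{(\log d)^C}.$$
Some realization of the data set then satisfies the same bound.

It remains to verify that hypothesis. We use group privacy: data sets differing in at most $s$ entries satisfy the privacy inequality with factor $e$ and additive term $e\delta/\varepsilon\le e/30$.

**Proof of (ii).** Since $\psi\le1$, we have $s(m+1)\le n$. Let $S_v$ consist of one $v$-block, padded with zeros. Replacing $s$ of the zeros by a $(v,v')$-block produces a data set with risk $R_{v'}$. An aggregated algorithm has the same output law on this data set as on $S_{v'}$. Hence $Q_v(E)\le e\,Q_{v'}(E)+e/30$, as required.

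**Proof of (iii).** We add a random collection of observations with sum zero, which hides the added block. Adding random cycles in this way is related to the homology covers of [2].

For each ordered pair $(w,w')$ at distance $3$, let $n_{ww'}$ be uniform on $\{0,\dots,199\}$, independently. Write $\mathbf n$ for this array. The data set $S(v,\mathbf n)$ contains:

- $n_{ww'}$ blocks of type $(w,w')$, for each pair;
- $12\cdot200$ negative $w$-blocks, for each state $w$;
- for each state $w$, a number of $w$-blocks equal to
$$\mathbf 1\{w=v\}+\sum_{w'}n_{ww'}+\sum_{w'}(200-n_{w'w}).$$

Each type of block has its own reserved positions, which are filled from the left and padded with zeros. This requires at most $Csm|\mathcal G|$ positions, which is at most $n$ when $n\varepsilon\ge\exp(d^C)$. Since $g_{ww'}+mu_w-mu_{w'}=0$, the empirical risk is $R_v$ for every $\mathbf n$.

Now replace $v$ by a state $v'$ at distance $3$, and increase $n_{vv'}$ by one. The number of $w$-blocks is unchanged for every $w$. The two data sets therefore differ by a single $(v,v')$-block, that is, in at most $s$ entries. The increased value stays in $\{0,\dots,199\}$ except with probability $1/200$. Averaging over $\mathbf n$ gives, for every $(\varepsilon,\delta)$-private algorithm,
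$$Q_v(E)\le e\,Q_{v'}(E)+\frac e{30}+\frac1{200}\le e\,Q_{v'}(E)+\frac1{10}.$$
Lemma 3 applies, and the proof is complete. $\square$
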